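# A short construction of uncountable models with few automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah, Tuuri and Väänänen proved that for each regular $\kappa>\omega$ some model of power $\kappa$ has at most $\kappa$ automorphisms, although it has a proper extension which is isomorphic to it over every subset of power $<\kappa$. We give a short proof, in ZFC and with a single binary relation, based on finite modifications of a union of rays. We also include a brief proof of their criterion relating automorphisms to branches of trees.

&nbsp;

The background of this paper is D. Kueker's work [5] on the number $\sigma(\mathcal A)$ of automorphisms of a countable model $\mathcal A$. A countable model with a proper $L_{\infty\omega}$-elementary extension has $2^\omega$ automorphisms. S. Shelah, H. Tuuri and J. Väänänen [8] examined how much of this theory survives in power $\omega_1$. Their principal construction, which is due to Shelah, shows that the statement just quoted does not survive ([8], Theorem 7). It uses maps defined on reduced words of free groups and relations of infinite arity, and it is verified in eight lemmas. A further coding ([8], Proposition 8) reduces the vocabulary to one binary relation.

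In Theorem 1 we prove that theorem and that proposition together, using different models. In our models an automorphism is determined by where it sends one particular graph, and it can alter only finitely many edges of that graph. This bounds the number of automorphisms without any computation with words. Corollary 2 states the consequence for elementary extensions.

The other construction of models with few automorphisms in [8] starts from a tree. For completeness we prove it and its converse in Theorem 3 and Proposition 4. There we only shorten known arguments; the new proof is that of Theorem 1. No result from the literature is used in any of the proofs.

The ingredients of our models are familiar in group theory. Permutations which shift points along finitely many rays were introduced by C. H. Houghton [3]. J. Lehnert and P. Schweitzer [6] observed that they can be described as permutations preserving a graph up to finitely many edges; see also [2], Example 10.B.8. Letting a group act on all finite modifications of a set is a standard device, for which we refer to Y. Cornulier [1]. The use of uncountable cofinality to turn local finiteness into global finiteness appears already in the tree construction of [8].

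We write $\|\mathcal A\|$ for the universe of $\mathcal A$. The notation $R\subseteq^*S$ means that $R\setminus S$ is finite, and $R=^*S$ means that $R\subseteq^*S$ and $S\subseteq^*R$. The set of two-element subsets of $Y$ is $[Y]^2$. Its elements are called *edges* and its subsets *graphs*. A bijection $f:Y\to Z$ carries edges to edges and graphs to graphs, and these induced maps are also denoted by $f$.

**Theorem 1** ([8], Theorem 7 and Proposition 8). *For every uncountable regular cardinal $\kappa$ there are models $\mathcal M_1\subsetneq\mathcal M_2$ of power $\kappa$, in a vocabulary of one binary relation, with the following properties:*

*(i) whenever $A\subseteq\|\mathcal M_1\|$ and $|A|<\kappa$, some isomorphism of $\mathcal M_2$ onto $\mathcal M_1$ fixes $A$ pointwise;*

*(ii) $\sigma(\mathcal M_1)=\kappa$.*

**Proof.** Let $X=\kappa\times\omega$. For $\xi<\kappa$, the $\xi$th *ray* is the graph
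$$L_\xi=\bigl\{\{(\xi,n),(\xi,n+1)\}\mid n<\omega\bigr\}.$$
Put
$$E_\alpha=\bigcup_{\xi\le\alpha}L_\xi\quad(\alpha<\kappa),\qquad E=\bigcup_{\xi<\kappa}L_\xi .$$

Given a set $Y\supseteq X$ of power $\kappa$, we form a model $\mathcal M(Y)$. Its universe is the disjoint union of three sorts:

(1) the points of $Y$;

(2) all edges in $[Y]^2$;

(3) all graphs $R\subseteq[Y]^2$ such that $R=^*E_\alpha$ for some $\alpha<\kappa$.

Its one relation is membership, of a point in an edge or of an edge in a graph. A graph of sort (3) is specified by an ordinal $\alpha<\kappa$ and a finite set of edges, so $\mathcal M(Y)$ has power $\kappa$.

Take a new point $c\notin X$ and let
$$\mathcal M_1=\mathcal M(X),\qquad \mathcal M_2=\mathcal M(X\cup\{c\}).$$
Then $\mathcal M_1$ is a proper submodel of $\mathcal M_2$.

**Lemma A.** *The isomorphisms of $\mathcal M(Y)$ onto $\mathcal M(Z)$ are exactly the maps induced by the bijections $f:Y\to Z$ which satisfy*
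$$f(E_\alpha)=^*E_\alpha\quad\text{for all }\alpha<\kappa.\tag{$*$}$$

**Proof.** If $f$ satisfies $(*)$, then $R=^*E_\alpha$ iff $f(R)=^*E_\alpha$. Hence $f$ is bijective on each sort, and it induces an isomorphism.

Conversely, an isomorphism preserves the sorts, since their elements have respectively no members, two members and infinitely many members. Edges and graphs are determined by their members, so the isomorphism is induced by its restriction $f$ to the points. In particular it preserves $\subseteq^*$ in both directions. Now $E_\alpha\subseteq^*E_\beta$ iff $\alpha\le\beta$. Thus in either model $\subseteq^*$ orders the $=^*$-classes of sort (3) in type $\kappa$, with the class of $E_\alpha$ in position $\alpha$. A well-ordering is rigid, and $(*)$ follows. $\square$ Lemma A.

**Lemma B.** *Condition (i) holds.*

**Proof.** Each element of $\mathcal M_1$ is built from points of $\beta\times\omega$ for some $\beta<\kappa$. As $|A|<\kappa$ and $\kappa$ is regular, one $\beta$ serves for all elements of $A$. We make room for $c$ on the $\beta$th ray, as in Hilbert's hotel. Define a bijection $f:X\cup\{c\}\to X$ by
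$$f(c)=(\beta,0),\qquad f(\beta,n)=(\beta,n+1),\qquad f(\xi,n)=(\xi,n)\ \text{ for }\xi\ne\beta .$$
For every $\alpha$, the graph $f(E_\alpha)$ is either $E_\alpha$ itself or $E_\alpha$ without the first edge of $L_\beta$. By Lemma A, $f$ induces an isomorphism of $\mathcal M_2$ onto $\mathcal M_1$. It fixes every point of $\beta\times\omega$, and therefore every element of $A$. $\square$ Lemma B.

**Lemma C.** *Condition (ii) holds.*

**Proof.** By Lemma A we have to count the group $G$ of permutations of $X$ satisfying $(*)$. A transposition moves at most four edges of $E$, so it belongs to $G$. Hence $|G|\ge\kappa$. For the upper bound we show that the $G$-orbit of $E$ has power at most $\kappa$ and that the stabilizer of $E$ is trivial.

Let $g\in G$. If $g(E)\setminus E$ were infinite, then, since $\operatorname{cf}\kappa>\omega$, infinitely many of its edges would lie in a single $g(E_\alpha)$. This contradicts $(*)$, so $g(E)\subseteq^*E$. The same argument applied to $g^{-1}$ gives $E\subseteq^*g(E)$. Thus $g(E)=^*E$, and only $\kappa$ graphs on $X$ differ finitely from $E$.

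Suppose next that $g\in G$ and $g(E)=E$. Then $g$ permutes the connected components of $E$, which are the rays, and it preserves the distance from the endpoint of a ray. So $g(\xi,n)=(\pi(\xi),n)$ for some permutation $\pi$ of $\kappa$. By $(*)$ we have $L_{\pi(\xi)}=g(L_\xi)\subseteq^*E_\xi$, whence $\pi(\xi)\le\xi$ for all $\xi$. Using $g^{-1}$ we get the same inequality for $\pi^{-1}$. Hence $\pi$ is the identity, and so is $g$. $\square$ Lemma C.

Lemmas B and C together give the theorem. $\square$

&nbsp;

For a proper submodel $\mathcal A$ of $\mathcal B$, the relation $\mathcal A\prec_{\omega_1}\mathcal B$ of [8] is defined by a game. Player $\forall$ names a countable $C\subseteq\|\mathcal A\|$, and the identity on $C$ is the initial partial isomorphism. In each of $\omega_1$ rounds, $\forall$ picks an element of either model, and $\exists$ must extend the partial isomorphism to cover it. The relation holds if $\exists$ has a strategy for lasting through all the rounds.

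**Corollary 2.** *There are models $\mathcal A\prec_{\omega_1}\mathcal B$ of power $\omega_1$ with $\sigma(\mathcal A)=\omega_1<2^{\omega_1}$.*

**Proof.** Apply Theorem 1 with $\kappa=\omega_1$. Once $C$ is named, $\exists$ follows an isomorphism which fixes $C$ pointwise. $\square$

&nbsp;

We turn to trees. The next result contains Theorem 14 of [8], where $\omega_1<\lambda<2^{\omega_1}$. The idea of adding branches modulo 2 comes from that paper. We arrange it as an inverse limit, as T. Hyttinen and S. Shelah [4] and P. Lücke and S. Shelah [7] do with free groups.

**Theorem 3.** *Let $T$ be a tree of height $\omega_1$ whose levels have power at most $\omega_1$. If $T$ has exactly $\lambda$ uncountable branches, where $\lambda$ is infinite, then some model of power $\omega_1$ has exactly $\lambda$ automorphisms.*

**Proof.** Let $V_\alpha$ be the group of finite subsets of the $\alpha$th level, with symmetric difference as addition. For $\alpha\le\beta$ let $p_{\alpha\beta}:V_\beta\to V_\alpha$ be the homomorphism sending $\{t\}$ to $\{t{\restriction}\alpha\}$, where $t{\restriction}\alpha$ is the node $\le t$ on level $\alpha$. Our model is the disjoint union of the $V_\alpha$, with the relations
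$$\{(x,y)\in V_\alpha\times V_\beta\mid x=p_{\alpha\beta}(y)+a\}\qquad(\alpha\le\beta<\omega_1,\ a\in V_\alpha).$$
It has power $\omega_1$. A permutation preserves the relations with $\alpha=\beta$ iff it acts on each $V_\alpha$ as translation by some $v_\alpha$. It then preserves the remaining relations iff $v_\alpha=p_{\alpha\beta}(v_\beta)$ for all $\alpha\le\beta$. So we must count the sequences $v$ with this property, which we call *coherent*.

An uncountable branch $(t_\alpha)_{\alpha<\omega_1}$ gives the coherent sequence $(\{t_\alpha\})_{\alpha<\omega_1}$. Finitely many distinct branches are disjoint from some level on, so different finite sets of branches have different sums. It remains to show that every coherent $v$ is such a sum.

For $\alpha\le\beta$ we have $v_\alpha\subseteq\{t{\restriction}\alpha\mid t\in v_\beta\}$. Hence the natural numbers $|v_\alpha|$, $\alpha<\omega_1$, are nondecreasing, and they have a constant value $n$ from some $\gamma$ on. For $\gamma\le\alpha\le\beta$ the map $t\mapsto t{\restriction}\alpha$ is then a bijection of $v_\beta$ onto $v_\alpha$. These bijections trace out $n$ uncountable branches. Their sum agrees with $v$ from $\gamma$ on, and by coherence it agrees below $\gamma$ as well. $\square$

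**Proposition 4** (cf. [8], Proposition 15). *Assume CH. For every model $\mathcal A$ of power $\omega_1$ there is a tree of height $\omega_1$, with levels of power at most $\omega_1$, which has exactly $\sigma(\mathcal A)$ uncountable branches.*

**Proof.** We may take $\|\mathcal A\|=\omega_1$. Let level $\alpha$ consist of the pairs $(g{\restriction}\alpha,\,g^{-1}{\restriction}\alpha)$, where $g$ is an automorphism, and order the pairs by extension. By CH each level has power at most $\omega_1$. Distinct automorphisms give distinct uncountable branches.

Conversely, the union of an uncountable branch is a pair $(f,h)$ of maps $\omega_1\to\omega_1$. On any finite set this pair agrees with $(g,g^{-1})$ for some automorphism $g$. So $f$ and $h$ are mutually inverse and preserve atomic formulas, and the branch comes from the automorphism $f$. $\square$

**Remark.** Theorem 3 and Proposition 4 yield the criterion of [8]. Under CH, a model $\mathcal A$ of power $\omega_1$ with $\omega_1<\sigma(\mathcal A)<2^{\omega_1}$ exists iff there is a tree of height and power $\omega_1$ whose number of uncountable branches lies strictly between $\omega_1$ and $2^{\omega_1}$.

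&nbsp;

We close by noting what the proofs require of the cardinal. In Theorem 1 the full regularity of $\kappa$ served only to bound the set $A$. For any $\kappa$ of uncountable cofinality, the same models satisfy (ii), and they satisfy (i) for $|A|<\operatorname{cf}\kappa$. The proof of Theorem 3 also works with any such $\kappa$ in place of $\omega_1$, and that of Proposition 4 works whenever $\kappa^{<\kappa}=\kappa$.

## References

[1] Y. Cornulier, Group actions with commensurated subsets, wallings and cubings, arXiv:1302.5982.

[2] Y. Cornulier, Near actions, arXiv:1901.05065.

[3] C. H. Houghton, The first cohomology of a group with permutation module coefficients, Arch. Math. 31 (1978) 254–258.

[4] T. Hyttinen and S. Shelah, Forcing a Boolean algebra with predesigned automorphism group, arXiv:math/0102044.

[5] D. Kueker, Definability, automorphisms and infinitary languages, in: J. Barwise, ed., The syntax and semantics of infinitary languages (Springer, 1968).

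[6] J. Lehnert and P. Schweitzer, The co-word problem for the Higman–Thompson group is context-free, Bull. London Math. Soc. 39 (2007) 235–241.

[7] P. Lücke and S. Shelah, Free groups and automorphism groups of infinite fields, arXiv:1211.6891.

[8] S. Shelah, H. Tuuri and J. Väänänen, On the number of automorphisms of uncountable models, J. Symbolic Logic 58 (1993) 1402–1418.
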